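# The Reeh–Schlieder Property for Thermal Field Theories from Lorentz Covariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the Reeh–Schlieder property of a thermal state from the ordinary KMS condition, weak additivity and Lorentz covariance, provided that on each local algebra the state depends continuously on its rest frame. Neither the relativistic KMS condition nor a vacuum is needed. In particular, every locally normal KMS state of an additive, Poincaré covariant net of von Neumann algebras has the property. The general theorem contains those of Junglas and Jäkel. For pure phases we also obtain Borchers' double cone theorem. An example shows that some hypothesis beyond the KMS condition is indispensable.

## I. Introduction

The vacuum of a relativistic quantum field is so strongly correlated that operations in an arbitrarily small region suffice to approximate every vector of its Hilbert space. This is the theorem of Reeh and Schlieder.¹ Its proof rests on positivity of the energy in all Lorentz frames at once, which gives analyticity in all four coordinates. A thermal state offers much less. It singles out a rest frame, and the KMS condition gives analyticity only in the time of that frame. This leads from a small region to the infinite timelike tube through it. The difficulty is to get out of the tube.

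Two ways out are known for general nets. Junglas² assumed that the thermal state is locally normal with respect to a vacuum, where the timelike tube theorem³˒⁴ is available. Jäkel⁵ dispensed with the vacuum and assumed instead the relativistic KMS condition of Bros and Buchholz,⁶ which postulates analyticity in the spatial variables. Later work on curved space–times uses either a linear field equation⁷ or a state whose analytic wave front set is controlled in all directions.⁸˒⁹ Recently Pachón¹⁰ showed that the thermal Reeh–Schlieder property is equivalent to the tube generating the global algebra, and verified this for ideal Galilean gases.

We show that spatial analyticity need not be postulated. It can be replaced by the boosted copies of the given state, which exist by covariance. Their global representations are typically disjoint from the given one,¹¹˒¹² but only their restrictions to bounded regions matter. Suppose that an operator $X$ commutes with the observables in a tube, and consider
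$$x\mapsto(\eta,[X,\alpha_x(a)]\,\xi).$$
We take $\xi$ from an equilibrium state drifting to the right and $\eta$ from one drifting to the left. Each term of the commutator is then analytic along one time axis only. Because the two axes differ, this suffices for unique continuation through the wall of the tube. The resulting Theorem III.8 covers the states of Junglas and Jäkel, as well as every KMS state that depends continuously on its rest frame in the sense of Proposition II.3.

*Remark.* The use of commutator functions and Holmgren's theorem follows Refs. 4 and 9, where bra and ket come from one class of vectors obeying a spectrum condition. In de Sitter space, Borchers and Buchholz¹³ exploit conjugate one-parameter groups for a state invariant under the whole symmetry group. The new point here is that the boost symmetry may be broken, and that bra and ket belong to different equilibrium states, each analytic in a single direction.

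Section II fixes the framework and introduces our hypothesis. Section III proves the Reeh–Schlieder property and the double cone theorem. Section IV gives a state for which the property fails, and one covered by neither Ref. 2 nor Ref. 5. We close with an outlook.

## II. Thermal Quantum Field Theory

A *region* is a nonempty bounded open subset of $\mathbb R^4$. We write $\mathcal O\Subset\hat{\mathcal O}$ if $\overline{\mathcal O}\subset\hat{\mathcal O}$, and $V_+$ for the open forward light cone. We consider an isotonous net $\mathcal O\mapsto\mathcal A(\mathcal O)$ of unital $C^*$-algebras with inductive limit $\mathcal A$. The proper orthochronous Poincaré group acts by automorphisms with
$$\alpha_g(\mathcal A(\mathcal O))=\mathcal A(g\mathcal O).$$
Locality will not be used, although our examples satisfy it.

Fix a unit vector $e\in V_+$ and a state $\omega$ that satisfies the KMS condition for $t\mapsto\alpha_{te}$ at inverse temperature $0<\beta<\infty$. Let $(\pi,\mathcal H,\Omega)$ be its GNS triple, and put
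$$\mathcal R=\pi(\mathcal A)'',\qquad \mathcal R(\mathcal O)=\pi(\mathcal A(\mathcal O))'',\qquad a_x=\pi(\alpha_x(a)).$$
We assume that $x\mapsto a_x$ is weakly continuous for local $a$. This holds if the translations act strongly continuously, as in Ref. 5. The state need not be invariant under spatial translations.

We use the following standard facts.¹⁴ The vector $\Omega$ is separating for $\mathcal R$. The time translations are implemented by unitaries $U(t)=e^{itL}$ which fix $\Omega$ and form, up to a rescaling of $t$, the modular group. For $A\in\mathcal R$ the function
$$\zeta\mapsto e^{i\zeta L}A\Omega,\qquad 0\le\operatorname{Im}\zeta\le\beta/2,\tag{1}$$
is continuous, holomorphic in the interior, and bounded by $\|A\|$. We write $A(t)=U(t)AU(-t)$ for any $A\in\mathcal B(\mathcal H)$.

The net is *additive* if $\mathcal R(\bigcup_i\mathcal O_i)=\bigvee_i\mathcal R(\mathcal O_i)$ for every cover of a region by subregions. It is then *weakly additive*, meaning that $\bigvee_x\mathcal R(\mathcal O+x)=\mathcal R$ for every region. The algebra of the tube through $\mathcal O$ is
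$$\mathcal N(\mathcal O)=\bigvee_{t\in\mathbb R}\mathcal R(\mathcal O+te).$$

**Definition II.1.** A function $g$ on an open subset of $\mathbb R^d$ is *half-analytic along* $u\ne0$ if for each point $x_0$ there are $\delta,M>0$ with the following property. Whenever $|x-x_0|\le\delta$, the function $s\mapsto g(x+su)$ extends continuously to the rectangle $|\operatorname{Re}\zeta|\le\delta$, $0\le\operatorname{Im}\zeta\le\delta$, and the extension is holomorphic inside and bounded by $M$.

A representation $\rho$ of $\mathcal A$ is *stable along* $u$ if there is a total set of vectors $\xi$ such that $x\mapsto(\eta,\rho(\alpha_x(a))\xi)$ is half-analytic along $u$ for all local $a$ and all vectors $\eta$.

Only the ray of $u$ matters. If $g$ is half-analytic along $u$, then $\bar g$ is half-analytic along $-u$. By (1), $\pi$ is stable along $e$, with $\mathcal R'\Omega$ as the total set. Hence $\pi\circ\alpha_\Lambda^{-1}$ is stable along $\Lambda e$ for each Lorentz transformation $\Lambda$. A KMS representation for any other frame and temperature is likewise stable along its own time axis.

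**Definition II.2.** Let $n\ne0$ be orthogonal to $e$. The state $\omega$ is *mobile in the direction* $n$ if, for every region $\mathcal O$, its restriction to $\mathcal A(\mathcal O)$ is a norm limit of convex combinations of vector states of representations, each of which is stable along $e+\epsilon n$ for some $\epsilon>0$. It is *mobile* if it is mobile in the directions $\pm n_1,\pm n_2,\pm n_3$ for some basis $n_1,n_2,n_3$ of $e^\perp$.

Thus $\omega$ is mobile if it can be imitated locally by equilibrium states that drift, however slowly. The drift velocity may depend on the region and on the accuracy.

**Proposition II.3.** *Each of the following conditions implies that $\omega$ is mobile.*

(a) *$\omega$ satisfies the relativistic KMS condition.*

(b) *$\omega$ is locally normal with respect to a representation satisfying the spectrum condition.*

(c) *$\omega$ is locally normal with respect to $\pi\circ\alpha_\Lambda$ for every $\Lambda$.*

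(d) *For each region, $\omega\circ\alpha_\Lambda\to\omega$ on $\mathcal A(\mathcal O)$ as $\Lambda\to1$, in norm or merely in the weak topology of the Banach space $\mathcal A(\mathcal O)^*$.*

*Proof.* (a) By Ref. 5, Proposition III.3, the function $x\mapsto a_x\Omega$ extends holomorphically to the tube $\operatorname{Im}z\in V_+\cap(\beta e/2-V_+)$, and the extension is weakly continuous at the real boundary. So $\pi$ itself is stable along every $u\in V_+$, with total set $\mathcal R'\Omega$.

(b) Let $\rho$ be the representation, and let $H\ge0$ generate its translations along $u\in V_+$. If $\xi$ has bounded $H$-spectrum, then $e^{i\zeta H}\rho(\alpha_x(a))e^{-i\zeta H}\xi$ is the required continuation. So $\rho$ is stable along $u$. Finally, a normal state is a countable convex combination of vector states.

(c), (d) If $\Lambda$ is a boost in the direction $n$, then $\pi\circ\alpha_\Lambda^{-1}$ is stable along $e+\epsilon n$ for some $\epsilon>0$. This settles (c). For (d), recall that the weak and norm closures of a convex set coincide. ∎

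*Remark.* We speak of a *covariant net of von Neumann algebras* if the $\mathcal A(\mathcal O)$ are von Neumann algebras, the embeddings are normal, and $g\mapsto\alpha_g(a)$ is $\sigma$-weakly continuous for local $a$. Any net carried by a strongly continuous unitary representation of the Poincaré group is of this kind, whatever the spectrum. On such a net **every locally normal state satisfies (d)**, because weak convergence of normal functionals is pointwise convergence. Its GNS representation is also locally normal, so $x\mapsto a_x$ is weakly continuous. For large classes of such nets, KMS states are automatically locally normal.¹⁵

## III. The Reeh–Schlieder Property

Our analytic tool is a case of the microlocal Holmgren theorem (Ref. 16, Theorem 8.5.6). We give a direct proof by the subharmonic function method of Ref. 17. In the next two statements, dots and norms are Euclidean.

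**Lemma III.1.** *Let $f=g_1+g_2$ near $0\in\mathbb R^2$, where $g_j$ is continuous and half-analytic along $u_j$. Let $k$ be a unit vector such that $k\cdot u_1$ and $k\cdot u_2$ are nonzero and of equal sign. If $f$ vanishes on the disc $|x-Rk|<R$ for some $R>0$, then $f$ vanishes near $0$.*

*Proof.* Passing to $\bar f$ if necessary, we may assume $\kappa_j:=k\cdot u_j>0$. We normalize $|u_j|=1$. Let $\delta$ be as in Definition II.1 for both functions at $0$, and fix a small $r\le\delta$. For $\lambda>0$ and $|y|\le r/2$, consider the entire function
$$I(z)=\int_{|x|\le r}d^2x\;f(x)\exp\Big\{\lambda\big(z\,k\cdot x-\tfrac12|x-y|^2\big)\Big\}.$$
We claim that, with constants $C,c>0$ independent of $\lambda$ and $y$, the subharmonic function $\phi=\lambda^{-1}\log(|I|/C)$ satisfies
$$\phi(z)\le|z||y|+\tfrac12|z|^2\qquad\text{for all }z,\tag{2}$$
$$\phi(z)\le\tfrac12|y|^2\qquad\text{for }0\le\operatorname{Re}z\le R/2,\tag{3}$$
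$$\phi(i\theta)\le-c\qquad\text{for }\theta\ge1.\tag{4}$$

Completing the square gives (2). On the support of $f$ we have $k\cdot x\le|x|^2/2R$. Together with $\frac14|x|^2-\frac12|x-y|^2\le\frac12|y|^2$, this gives (3).

For (4), treat each $g_j$ separately. Write $x=x'+su_j$ with $x'\perp u_j$, and shift the $s$-integration to $\operatorname{Im}s=\sigma_j:=\min(\delta,\kappa_j)$. At $s+i\sigma$, with $0\le\sigma\le\sigma_j$, the real part of the exponent divided by $\lambda$ is
$$-\tfrac12|x-y|^2+\tfrac12\sigma^2-\theta\sigma\kappa_j\le-\tfrac12|x-y|^2-\tfrac12\sigma\kappa_j .$$
This is at most $-\sigma_j\kappa_j/2$ on the horizontal part of the contour. On the vertical parts $|x|=r$, so it is at most $-r^2/8$. This proves (4).

Let $h$ be the harmonic measure of the half-line $\{i\theta:\theta\ge1\}$ in the strip $0<\operatorname{Re}z<R/2$. By (3), (4) and the two-constants theorem, $\phi\le\frac12|y|^2-ch$ in the strip. By reflection and Hopf's lemma, $h(z)\ge c'\operatorname{Re}z$ near $0$ for some $c'>0$. Now average $\phi$ over a small circle $|z|=\tau$, using this bound on the right half and (2) on the left half. For $|y|\le\tau$ we obtain
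$$\phi(0)\le\tfrac14(|y|+\tau)^2-cc'\tau/\pi\le\tau^2-cc'\tau/\pi .$$
Fix $\tau$ so small that the right side is negative. Then $I(0)$ decays exponentially as $\lambda\to\infty$. Since $\lambda I(0)\to2\pi f(y)$, we get $f(y)=0$ for $|y|\le\tau$. ∎

**Proposition III.2.** *Let $f$ be continuous on $\mathbb R^2$. Suppose that in a neighbourhood $N$ of $[0,1]^2$ it is the sum of two continuous functions, half-analytic along $(1,0)$ and $(0,-1)$ respectively. If $f$ vanishes near the diagonal from $(0,0)$ to $(1,1)$, then it vanishes on $[0,1]^2$.*

*Proof.* Assume that $K=\operatorname{supp}f$ is nonempty. The curves
$$\gamma_\mu(\sigma)=\Big(\sigma,\frac{\mu\sigma}{1+(\mu-1)\sigma}\Big),\qquad0\le\sigma\le1,\quad\mu>0,$$
join $(0,0)$ to $(1,1)$ and cover the open square. Both components of their tangents are positive, and $\gamma_1$ is the diagonal. The distance $d(\mu)$ from $\gamma_\mu$ to $K$ is continuous in $\mu$. Choose $R>0$ smaller than $d(1)$ and than the distance from the square to the complement of $N$.

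Suppose that $d(\mu)=R$, attained at $\gamma_\mu(\sigma)$ and $x_0\in K$. Then $0<\sigma<1$, since the end points lie on the diagonal. So $k=(\gamma_\mu(\sigma)-x_0)/R$ is orthogonal to the tangent, and its components are nonzero and of opposite sign. The open disc of radius $R$ about $x_0+Rk$ misses $K$. Lemma III.1 now gives $x_0\notin K$, a contradiction. Hence $d(\mu)>R$ for all $\mu$. ∎

We next transport vectors from other representations into $\mathcal H$. Given a representation $\rho$ and a region $\mathcal O$, consider the bounded operators $T:\mathcal H_\rho\to\mathcal H$ with
$$T\rho(b)=\pi(b)T\qquad\forall b\in\mathcal A(\mathcal O).\tag{5}$$
Let $Z_\rho(\mathcal O)$ be the projection onto the closed span of their ranges. This span is invariant under $\mathcal R(\mathcal O)$ and its commutant, so $Z_\rho(\mathcal O)$ lies in the centre of $\mathcal R(\mathcal O)$. It decreases as $\mathcal O$ grows. It is $0$ exactly when $\pi$ and $\rho$ are disjoint on $\mathcal A(\mathcal O)$. It is $1$ exactly when $\pi$ is quasi-contained in $\rho$ on $\mathcal A(\mathcal O)$, and $\omega$ is then $\rho$-normal there.

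**Lemma III.3.** *If the restriction of $\omega$ to $\mathcal A(\mathcal O)$ lies in the norm closed convex hull of the vector states of a family $\{\rho_i\}$, then $Z:=\bigvee_iZ_{\rho_i}(\mathcal O)=1$.*

*Proof.* Let $\rho=\bigoplus_i\rho_i$. Every intertwiner (5) for $\rho$ has range in $Z\mathcal H$. Therefore $(1-Z)\oplus0$ commutes with the commutant of $(\pi\oplus\rho)(\mathcal A(\mathcal O))$, and so belongs to the weak closure of this algebra. By Kaplansky's density theorem, every $\rho$-normal state $\varphi$ satisfies
$$\|(\omega-\varphi)|_{\mathcal A(\mathcal O)}\|\ge\|(1-Z)\Omega\|^2 .$$
Hence $(1-Z)\Omega=0$, and $\Omega$ is separating. ∎

The following proposition combines two rest frames and is the heart of the argument.

**Proposition III.4.** *Let $u,v$ be linearly independent, and let $\rho,\rho'$ be stable along $u$ and $v$ respectively. Put*
$$\Pi=\{p+\sigma u+\tau v:0\le\sigma,\tau\le1\},$$
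*and let $a\in\mathcal A(\mathcal O_0)$ with $\overline{\mathcal O_0}+\Pi\subset\mathcal O_1$. For $Y\in\mathcal B(\mathcal H)$ define*
$$D(x)=Z_{\rho'}(\mathcal O_1)\,[Y,a_x]\,Z_\rho(\mathcal O_1).$$
*If $D$ vanishes on a neighbourhood, within the plane of $\Pi$, of the segment from $p$ to $p+u+v$, then $D$ vanishes on $\Pi$.*

*Proof.* Let $\xi=T\xi_0$, where $T$ is an intertwiner for $\rho$ on $\mathcal A(\mathcal O_1)$ and $\xi_0$ belongs to the total set of Definition II.1. Such vectors are total in $Z_\rho(\mathcal O_1)\mathcal H$. Choose $\eta=T'\eta_0$ in the same way for $\rho'$. For $x$ near $\Pi$ we have $\alpha_x(a)\in\mathcal A(\mathcal O_1)$, and hence
$$(\eta,D(x)\xi)=\big(T^*Y^*\eta,\ \rho(\alpha_x(a))\xi_0\big)-\overline{\big(T'^*Y\xi,\ \rho'(\alpha_x(a^*))\eta_0\big)}.$$
The first term is half-analytic along $u$, and the second along $-v$. Both are continuous, being matrix elements of $a_x$. Apply Proposition III.2 in the coordinates $(\sigma,\tau)$. ∎

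Mobility supplies only slow drifts, for which $\Pi$ is very narrow. We must therefore iterate along the whole tube. Two consequences of the KMS condition make this possible. The first is standard.⁷˒¹⁰

**Lemma III.5.** *Let $Y\in\mathcal B(\mathcal H)$ and $A_1,\dots,A_m\in\mathcal R$. If $YA_1(t_1)\cdots A_m(t_m)\Omega$ vanishes for all small $t_j$, then it vanishes for all $t_j$.*

*Proof.* With $s_1=t_1$ and $s_j=t_j-t_{j-1}$, the vector equals $YU(s_1)A_1\cdots U(s_m)A_m\Omega$. Each $U(s_j)$ acts on a vector in $\mathcal R\Omega$. By (1), the vanishing extends to all real values of one $s_j$ after another. ∎

The second allows us to replace $Z_\rho$ by a time invariant projection. The first part of its proof is an argument of Borchers,¹⁸ adapted to thermal states by Jäkel.¹⁹

**Lemma III.6.** *Let $\mathcal O\Subset\hat{\mathcal O}$, and let $\rho$ be any representation. There is a projection $Q$ in the centre of $\mathcal N(\mathcal O)$ that commutes with all $U(t)$ and satisfies*
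$$Z_\rho(\hat{\mathcal O})\le Q\le Z_\rho(\mathcal O).$$

*Proof.* Put $E=1-Z_\rho(\mathcal O)$ and $F=Z_\rho(\hat{\mathcal O})$, so that $FE=0$. Choose $0<\delta<\beta/2$ such that $\mathcal O+te\subset\hat{\mathcal O}$ for $|t|\le2\delta$. For these $t$, the projection $F$ commutes with $\mathcal R(\mathcal O+te)$.

For $0<h_1<\dots<h_m<\delta$, let $A=E(h_1)\cdots E(h_m)$ and $g(t)=(\Omega,FA(t)\Omega)$. For $|t|<\delta$ we have
$$g(t)=(F\Omega,U(t)A\Omega)=(U(t)A^*\Omega,F\Omega).$$
By (1), the first expression continues upwards and the second downwards. So $g$ is holomorphic and bounded by $1$ in the disc $|t|<\delta$. It vanishes at each $-h_j$, since $A(-h_j)$ contains the factor $E$. The Schwarz lemma gives
$$|g(t)|\le\prod_{j=1}^m\Big|\frac{\delta(t+h_j)}{\delta^2+h_jt}\Big| .$$
Letting all $h_j\to0$, we find $|(\Omega,FE(t)\Omega)|\le|t/\delta|^m$ for real $|t|<\delta$ and every $m$. Since $FE(t)$ is a projection in $\mathcal R$, it follows that $FE(t)=0$ for $|t|<\delta$.

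Consequently, for $A_j\in\mathcal R(\mathcal O)$ and small times,
$$F\,A_1(t_1)\cdots A_m(t_m)E(t_0)=0 .$$
By Lemma III.5 and the separating property of $\Omega$, this holds for all times. Let $1-Q$ project onto the closed span of the ranges of all products $A_1(t_1)\cdots A_m(t_m)E(t_0)$. This span is invariant under $\mathcal N(\mathcal O)$, under its commutant, and under $U(t)$. Moreover $E\le1-Q\le1-F$. ∎

**Proposition III.7.** *Let $\omega$ be mobile in the directions $\pm n$, let $a$ be local, and let $X\in\mathcal B(\mathcal H)$. If, for some $s_0>0$,*
$$[X,a_{te+sn}]=0\qquad\text{for all }t\in\mathbb R,\ |s|<s_0,$$
*then this commutator vanishes for all real $t$ and $s$.*

*Proof.* Let $a\in\mathcal A(\mathcal O_0)$ and fix $S>s_0$. Choose regions $\mathcal O_1\Subset\hat{\mathcal O}_1$ with
$$\overline{\mathcal O_0}+\{te+sn:|t|\le1,\ |s|\le S+1\}\subset\mathcal O_1 .$$
Let $\rho$ be stable along $e+\epsilon n$ and $\rho'$ along $e-\epsilon'n$, where $\epsilon,\epsilon'>0$. Let $Q,Q'$ be the corresponding projections of Lemma III.6 for $\mathcal O_1\Subset\hat{\mathcal O}_1$, and put $Y=Q'XQ$.

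For $x=te+sn$ with $|s|\le S+1$, the operator $a_x$ lies in $\mathcal N(\mathcal O_1)$ and so commutes with $Q$ and $Q'$. Hence, for every $t'$,
$$[Y(t'),a_x]=Q'[X(t'),a_x]Q=Z_{\rho'}(\mathcal O_1)\,[Y(t'),a_x]\,Z_\rho(\mathcal O_1).\tag{6}$$
Fix $0<c\le1$ with $c/\epsilon+c/\epsilon'\le1$, and set
$$u=(c/\epsilon)\,e+cn,\qquad v=(c/\epsilon')\,e-cn .$$
Then $u+v$ is parallel to $e$.

Suppose that $[Y,a_{te+sn}]=0$ for all $t$ and all $|s|<s_1$, where $s_1\le S$. By (6), this is true for $s_1=s_0$. The same statement then holds for every $Y(t')$. For $|s|<s_1$, apply Proposition III.4 to $Y(t')$ with $p=sn$. By (6), $[Y(t'),a_x]=0$ on the parallelogram $\Pi$.

This parallelogram meets every line $\mathbb Re+s'n$ with $|s'-s|\le c$, and $t'$ is arbitrary. So $s_1$ can be replaced by $s_1+c$. After finitely many steps we obtain $Q'[X,a_{te+sn}]Q=0$ for $|s|<S$, and hence
$$Z_{\rho'}(\hat{\mathcal O}_1)\,[X,a_{te+sn}]\,Z_\rho(\hat{\mathcal O}_1)=0\qquad\text{for }|s|<S .$$
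Now let $\rho$ and $\rho'$ vary independently. By mobility and Lemma III.3, the projections on each side have supremum $1$. So the commutator vanishes for $|s|<S$, and $S$ was arbitrary. ∎

We can now state the main result.

**Theorem III.8.** *Let $\omega$ be a mobile KMS state. Then*
$$\mathcal R(\mathcal O_0+x)\subset\mathcal N(\mathcal O)\qquad\text{for all }\mathcal O_0\Subset\mathcal O\text{ and }x\in\mathbb R^4,\tag{7}$$
*and the following are equivalent:*

(i) *the net is weakly additive;*

(ii) *$\mathcal N(\mathcal O)=\mathcal R$ for every region $\mathcal O$;*

(iii) *$\overline{\pi(\mathcal A(\mathcal O))\Omega}=\mathcal H$ for every region $\mathcal O$.*

*In particular, weak additivity together with any one of the conditions (a)–(d) makes $\Omega$ cyclic and separating for every $\mathcal R(\mathcal O)$.*

*Proof.* Let $X\in\mathcal N(\mathcal O)'$ and $a\in\mathcal A(\mathcal O_0)$. Then $[X,a_x]=0$ for $x=te+\sum_js_jn_j$, for all $t$ and all small $s_j$. Proposition III.7, applied to $\alpha_{s_2n_2+s_3n_3}(a)$, removes the restriction on $s_1$. Two further applications remove those on $s_2$ and $s_3$. This proves (7), and hence (i) ⇒ (ii).

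The remaining implications are known (Refs. 7 and 10). Assume (ii), let $\mathcal O_0\Subset\mathcal O$, and let $Y$ project onto $(\mathcal R(\mathcal O)\Omega)^\perp$. Lemma III.5, with $A_j\in\mathcal R(\mathcal O_0)$, gives $Y\mathcal N(\mathcal O_0)\Omega=0$. So $Y=0$, which is (iii).

Assume (iii). The algebra $\mathcal M=\bigvee_x\mathcal R(\mathcal O+x)$ is invariant under the modular group. By Takesaki's theorem²⁰ there is a conditional expectation $\mathcal E:\mathcal R\to\mathcal M$ such that $\mathcal E(A)\Omega$ is the projection of $A\Omega$ onto $\overline{\mathcal M\Omega}$. Since $\overline{\mathcal M\Omega}=\mathcal H$ and $\Omega$ is separating, $\mathcal E(A)=A$. This is (i). ∎

Case (a) contains the theorem of Jäkel, and case (b) that of Junglas. Case (d), with the remark at the end of Section II, gives a statement free of any spectrum or spatial analyticity condition.

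**Corollary III.9.** *Every locally normal KMS state of an additive covariant net of von Neumann algebras has the Reeh–Schlieder property.*

For general $C^*$-nets, an ergodic state can fail to have the property only if its rest frame is detectable with certainty in a bounded region.

**Corollary III.10.** *Let the net be weakly additive, and let $\Omega$ be the only time invariant vector up to a factor. If the Reeh–Schlieder property fails, there are a region $\mathcal O$ and a direction $n$ such that, on $\mathcal A(\mathcal O)$, the representation $\pi$ is disjoint from $\pi\circ\alpha_\Lambda^{-1}$ for every boost $\Lambda\neq1$ in the direction $n$.*

*Proof.* Suppose not. Then for each $n$ and each pair $\mathcal O\Subset\hat{\mathcal O}$, some such $\rho=\pi\circ\alpha_\Lambda^{-1}$ has $Z_\rho(\hat{\mathcal O})\ne0$. The projection $Q$ of Lemma III.6 is then nonzero, and $Q\Omega$ is time invariant. So $Q=1$ and $Z_\rho(\mathcal O)=1$. Thus $\omega$ is mobile, and Theorem III.8 applies. ∎

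The method also works for tubes of finite length. It yields the double cone theorem³˒⁴ with thermal equilibrium in place of positivity of the energy.

**Theorem III.11.** *Let the net be additive. Assume (a), (b) or (c), or assume that (d) holds and $\mathcal R$ is a factor. If $q-p\in V_+$ and $\mathcal O$ contains the segment $[p,q]$, then*
$$\mathcal R\big((p+V_+)\cap(q-V_+)\big)\subset\mathcal R(\mathcal O).$$

*Proof.* We first show that (d) implies (c) when $\mathcal R$ is a factor. Fix $\mathcal O_1\Subset\hat{\mathcal O}_1$. Then $Z_{\pi\circ\alpha_\Lambda}(\hat{\mathcal O}_1)\ne0$ for all $\Lambda$ near $1$, since a sequence of exceptions tending to $1$ would contradict (d) and Lemma III.3. By Theorem III.8, $\mathcal N(\mathcal O_1)=\mathcal R$, so the projection $Q$ of Lemma III.6 equals $1$. Hence $\pi$ is quasi-contained in $\pi\circ\alpha_\Lambda$ on $\mathcal A(\mathcal O_1)$ for $\Lambda$ near $1$.

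Given any $\Lambda$ and any region $\mathcal O_2$, choose a continuous path $\Lambda_s$, $0\le s\le1$, from $1$ to $\Lambda$. Take $\mathcal O_1$ to contain all $\Lambda_s\mathcal O_2$. For large $m$, each $\Lambda_{(j+1)/m}\Lambda_{j/m}^{-1}$ is near $1$. So on $\mathcal A(\mathcal O_2)$ the representation $\pi\circ\alpha_{\Lambda_{j/m}}$ is quasi-contained in $\pi\circ\alpha_{\Lambda_{(j+1)/m}}$. Transitivity gives (c).

In each of the cases (a)–(c), every $u\in V_+$ admits a representation $\rho$, stable along $u$, with $Z_\rho=1$ on all regions. This follows from Lemma III.3 and the proof of Proposition II.3. Choose a ball $B$ about $0$ with $\overline B+[p,q]\subset\mathcal O$, and let $a\in\mathcal A(B)$ and $X\in\mathcal R(\mathcal O)'$. Then $[X,a_x]=0$ near $[p,q]$.

For a point $y$ of the double cone off this segment, Proposition III.4 with $u=y-p$ and $v=q-y$ gives $[X,a_y]=0$. So $\mathcal R(B+y)\subset\mathcal R(\mathcal O)$ for every $y$ in the double cone. Additivity completes the proof. ∎

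## IV. Two Examples

The hypothesis of mobility cannot simply be dropped.

**Proposition IV.1.** *There is a local, additive, Poincaré covariant $C^*$-net with strongly continuous $\alpha$ that has a KMS state without the Reeh–Schlieder property.*

*Proof.* Take the Clifford $C^*$-algebra generated by self-adjoint elements $\psi(f)$, linear in $f\in L^2(\mathbb R^4,\mathbb R)$, with
$$\psi(f)\psi(g)+\psi(g)\psi(f)=2(f,g).$$
The Poincaré group acts on it strongly continuously. Let $\mathcal A(\mathcal O)$ be generated by the products $\psi(f)\psi(g)$ of test functions supported in one and the same component of $\mathcal O$. Algebras of disjoint regions commute.

For additivity we may assume that the covering sets are connected. A partition of unity reduces the claim to $f,g$ supported in two covering sets that are linked by a finite chain of overlapping ones. Inserting $\psi(h)^2=1$, with a unit vector $h$ supported in each overlap, factorizes $\psi(f)\psi(g)$ as required.

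Let $e^{itH}$ denote time translation on the complexified $L^2$ space. The quasi-free state with
$$\omega(\psi(f)\psi(g))=2\big(f,(1+e^{-\beta H})^{-1}g\big)$$
is a KMS state.²¹ Since $H$ acts on the time variable only, this two-point function vanishes when $f$ and $g$ are supported in disjoint tubes. By Wick's rule, $\omega(ab)=\omega(a)\omega(b)$ for observables in disjoint tubes.

Take orthonormal $f,g,h$ supported in a ball outside the tube through $\mathcal O$, and put $b=i\psi(f)\psi(g)$. Then $(\pi(b)-\omega(b))\Omega$ is orthogonal to $\pi(\mathcal A(\mathcal O))\Omega$. The unitary $b$ anticommutes with the unitary $i\psi(f)\psi(h)$, so $\pi(b)$ is not a scalar. As $\Omega$ is separating, this vector is nonzero. ∎

The second example is elementary. Its only purpose is to show that Corollary III.9 reaches states outside the scope of both earlier theorems.

**Proposition IV.2.** *There is a local, additive covariant net of von Neumann algebras that has no locally normal vacuum state, and that has a locally normal KMS state violating the relativistic KMS condition.*

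*Proof.* Let $\mathcal A(\mathcal O)$ be the Fock space algebras of the free massless field. Denote its Weyl operators by $W(f)$, its two-point function by $w$, and its usual Poincaré action by $\alpha^0$. Each smooth real solution $h$ of the wave equation defines an automorphism $\gamma_h$ by $\gamma_h(W(f))=e^{i\int hf}W(f)$. On each local algebra it is implemented by a Weyl operator.

Put $q(x)=x_1^2$, so that $\Box q=-2$, and define
$$\widetilde W(f)=e^{i\int qf}\,W(f),\qquad\alpha_g=\alpha_g^0\circ\gamma_{q\circ g-q}.$$
Then $\alpha_g(\widetilde W(f))=\widetilde W(f\circ g^{-1})$, so $\alpha$ is a Poincaré action. It is $\sigma$-weakly continuous, because $q\circ g-q$ varies continuously in a finite-dimensional space of solutions. The time translations are unchanged.

*The KMS state.* The usual thermal state $\omega_\beta$ is quasi-free and Hadamard, and hence locally normal.²² Let $\mu$ be the probability measure with Fourier transform $\max(1-|y|,0)$. Since $\gamma_{sx_1}$ commutes with the time translations,
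$$\omega=\int d\mu(s)\;\omega_\beta\circ\gamma_{sx_1}$$
is a locally normal KMS state. For $\int f=1$ and $\int x_1f=0$,
$$\omega\big(\alpha_y(W(f))\big)=\omega_\beta(W(f))\;e^{iy_1^2}\max(1-|y_1|,0).$$
This function vanishes on an open set but not identically. It is therefore not the boundary value of a function holomorphic in a tube, and the relativistic KMS condition fails.

*Absence of a vacuum.* Suppose that $\omega_0$ is locally normal, translation invariant and satisfies the spectrum condition. Put $\chi(f)=e^{w(f,f)/2}\,\omega_0(\widetilde W(f))$ and $g_x=g(\cdot-x)$. For $u\in V_+$, the Weyl relations give, with a factor $c$ independent of $t$,
$$\chi(f+g_{tu})=c\,e^{w(f,g_{tu})}\,\omega_0\big(\widetilde W(f)\widetilde W(g_{tu})\big)=c\,e^{w(g_{tu},f)}\,\omega_0\big(\widetilde W(g_{tu})\widetilde W(f)\big).$$
The second expression extends boundedly and holomorphically to $\operatorname{Im}t>0$, and the third to $\operatorname{Im}t<0$. By Liouville's theorem the function is constant.

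Since $V_+$ spans $\mathbb R^4$, we get $\chi(f+g_x-g)=\chi(f)$ for all $f,g,x$. So $\chi=1$ on finite sums of such differences. Passing to limits of difference quotients, which local normality permits, we find $\chi(\Box g)=1$. But $W(\Box g)=1$ and $w(\Box g,\Box g)=0$, so that $\chi(\Box g)=e^{-2i\int g}$ for every $g$. This is a contradiction. ∎

## V. Outlook

For covariant nets of von Neumann algebras and their locally normal KMS states, the Reeh–Schlieder property is now equivalent to weak additivity. Results that take it as an input extend accordingly. An example is the derivation of the Schlieder and Borchers properties for ergodic thermal states in Ref. 19.

If the double cone algebras of such an additive net are factors, every locally normal representation is faithful on them. By Theorem III.11, the existence of a single locally normal KMS state then forces the double cone theorem for the net itself, and hence in all its locally normal sectors.

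For abstract $C^*$-nets, we have shown that mobility is sufficient and cannot simply be omitted. We do not claim that it is necessary, and we have no criterion that is both necessary and easy to verify. Our argument also relies on a family of neighbouring rest frames, so it does not apply to a stationary space–time with only one timelike Killing field.
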